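\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}_{1,k}}
\newcommand{\Ks}{\mathcal{K}_{1,k}^*}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bA}{\mathbf{A}}
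\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\btau}{\bm{\tau}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bphi}{\bm{\phi}}

\title{Sharp Rates and Near-Optimal Designs for One-Bit Compressed Sensing of Approximately Sparse Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the uniform recovery of signals in $\R^n$ with $\ell_1$ norm at most $\sqrt k$ from $m$ non-adaptive one-bit measurements. Chen, Mazumdar and Yuan proved an error lower bound of order $(k/(m\sqrt{\log m}))^{1/3}$ for sub-Gaussian matrices. They asked whether the logarithm can be removed, and whether the bound holds for arbitrary matrices. We answer both questions, with and without dithering. First, for $m\le n$ we raise the lower bound to $\min\{1,(k\log(en/k)/m)^{1/3}\}$, under a small-ball assumption weaker than theirs. For Gaussian matrices we prove a matching upper bound, and we determine the error up to universal constants for every $m$. Second, the exponent $1/3$ is not valid for arbitrary matrices. We construct a non-adaptive matrix from hash trees whose uniform error is $\widetilde O(\sqrt{k/m})$. For $m$ up to a constant multiple of $n$, this is optimal among all matrices up to logarithmic factors.
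\end{abstract}

\section{Introduction}\label{sec:intro}
One-bit compressed sensing (1bCS) \cite{BB} asks for an estimate of a unit vector $\bx\in\R^n$, given a matrix $\bA\in\R^{m\times n}$ and the bits
\[
\by=\sign(\bA\bx),
\]
where $\sign(0)=1$. Its dithered variant (D1bCS) observes $\by=\sign(\bA\bx+\btau)$ for a known $\btau\in\R^m$, which makes the norm of $\bx$ recoverable as well. For exactly $k$-sparse signals, Gaussian matrices give uniform error $\widetilde O(k/m)$, and no matrix does better than $\Omega(k/m)$ \cite{JLBB,MM}. Throughout, a tilde hides logarithmic factors in $(m,n)$, the symbols $\lesssim,\gtrsim,\asymp$ hide constants, and $c,C,c_1,C_1,\ldots$ are positive constants, universal unless stated otherwise.

Approximately sparse signals are usually modeled by
\[
\K=\sqrt k\,\mathbb B_1^n\cap\mathbb B_2^n\quad\text{in D1bCS},\qquad
\Ks=\sqrt k\,\mathbb B_1^n\cap\mathbb S^{n-1}\quad\text{in 1bCS},
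\]
where $\mathbb B_p^n$ is the unit $\ell_p$ ball and $\mathbb S^{n-1}$ the unit sphere. On these sets the best known uniform upper bound is $\widetilde O((k/m)^{1/3})$ \cite{OR,DM,JMPS,CY}. The recent instance optimal guarantee of Chen and Maleki \cite{CM} also gives this rate in the worst case over $\Ks$. The same exponent governs uniform tessellations by Gaussian hyperplanes \cite{DMS,DS}.

The work closest to ours is that of Chen, Mazumdar and Yuan \cite{CMY}. For sub-Gaussian matrices, under a small-ball condition and in a suitable range of parameters, they showed that with high probability every decoder obeys
\begin{equation}\label{eq:cmy}
\sup_{\bx}\|\hat\bx-\bx\|_2\gtrsim\Big(\frac{k}{m\sqrt{\log m}}\Big)^{1/3}.
\end{equation}
To our knowledge this is the strongest lower bound available. They conjectured that $\sqrt{\log m}$ can be deleted. They also asked whether the exponent $1/3$ persists for deterministic rows of norm $\Theta(\sqrt n)$ in D1bCS and, more generally, for arbitrary designs.

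This paper settles these three questions. For Gaussian matrices with $m\le n$, the optimal uniform error is, up to universal constants,
\begin{equation}\label{eq:sharp}
\min\Big\{1,\Big(\frac{k\log(en/k)}{m}\Big)^{1/3}\Big\}.
\end{equation}
Thus the correct logarithm is in the numerator. Under uniform dither of constant level, the same lower bound holds for every matrix with rows of norm $O(\sqrt n)$. For arbitrary designs the answer is negative: there is a matrix for which a decoder achieves
\begin{equation}\label{eq:half}
\sup_{\bx\in\Ks}\|\hat\bx-\bx\|_2\lesssim\log^4(2m)\sqrt{\frac{k\log(2n)}{m}},
\end{equation}
and the exponent $1/2$ is optimal. Gaussian matrices, although near-optimal for exactly sparse signals, are therefore polynomially suboptimal for approximately sparse ones.

The proof of \eqref{eq:cmy} picks a kernel vector within one coordinate subspace. We instead bound the entropy of the bits produced by a random sparse signal, which exploits all supports at once. Counting arguments of this general type are classical \cite{Long,JLBB,Zh}, and we use the lifting map of \cite{PV14,DS,CMY} to pass to 1bCS. Our upper bound for random matrices refines the covering arguments of \cite{OR,DM,CY}, and uses moment bounds on a separation event in the spirit of \cite{MM,CY}. The design behind \eqref{eq:half} combines signed hashing \cite{CCF}, dyadic decompositions \cite{CoMu} and Maurey's empirical method \cite{Pi}. Nakos \cite{Na} earlier used the first two tools in 1bCS, to decode a fixed signal in sublinear time.

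Section~\ref{sec:main} states the results and Section~\ref{sec:proofs} proves them. Section~\ref{sec:ext} extends the sharp Gaussian rate to all $m$, and Section~\ref{sec:conc} lists what remains open.

\section{Main Results}\label{sec:main}
Let $m\ge1$, $n\ge16$ and $2\le k\le n$ be integers. Write $a\wedge b=\min\{a,b\}$, $a\vee b=\max\{a,b\}$ and $[n]=\{1,\ldots,n\}$, and denote the rows of $\bA$ by $\ba_i$. We state the results for the largest cell diameters
\begin{align*}
\D(\bA,\btau)&=\sup\{\|\bx-\bx'\|_2:\bx,\bx'\in\K,\ \sign(\bA\bx+\btau)=\sign(\bA\bx'+\btau)\},\\
\D^*(\bA)&=\sup\{\|\bx-\bx'\|_2:\bx,\bx'\in\Ks,\ \sign(\bA\bx)=\sign(\bA\bx')\}.
\end{align*}
These determine the optimal uniform error within a factor of two. Indeed, every decoder has uniform error at least half the diameter, while returning any signal consistent with $\by$ gives error at most the diameter.

For a real $\mu>0$, put
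\begin{equation}\label{eq:psi}
\theta=\frac{n^3}{k\mu^2},\qquad
\psi(\mu)=1\wedge\Big(\frac{k\log(e+\theta)}{\mu}\Big)^{1/3}\wedge\frac n\mu,\qquad
\Psi(\mu)=\psi(\mu)\log\Big(e+\frac1\theta\Big).
\end{equation}
We have $\Psi\asymp\psi$ when $\theta\ge1$. Since $n/k\le\theta\le(n/k)^3$ for $k\le\mu\le n$, and $\psi=1$ for $\mu\le k$,
\begin{equation}\label{eq:simple}
\Psi(\mu)\asymp\psi(\mu)\asymp1\wedge\Big(\frac{k\log(en/k)}{\mu}\Big)^{1/3}\qquad\text{for }\mu\le n.
\end{equation}
Failure probabilities are expressed through
$q(\mu)=\frac1{10}\exp\big(-ck\log(en/k)-c\mu\psi(\mu)\big)$.

\subsection{Dithered One-Bit Compressed Sensing}
The lower bound requires only that the hyperplanes rarely pass very close to the origin.

\begin{assumption}\label{as:1}
The pairs $(\ba_i,\tau_i)$ are independent, and there is $\rho>0$ such that
$\PP(|\tau_i|\le t\|\ba_i\|_2/\sqrt n)\le\rho t$ for all $i\in[m]$ and $t>0$.
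\end{assumption}

\begin{theorem}[Sharp bounds for D1bCS]\label{thm:1}
\textup{(i)} Under Assumption~\ref{as:1}, with probability at least $1-q(\rho m)$,
\[
\D(\bA,\btau)\ge c\,\psi(\rho m).
\]
\textup{(ii)} Let the $\ba_i$ be i.i.d., with $\E\ba_i\ba_i^\top=\mathbf I_n$ and $\PP(|\ba_i^\top\bu|\ge t)\le2e^{-t^2/(2L^2)}$ for all $\bu\in\mathbb S^{n-1}$ and $t>0$. Let $\btau\sim{\rm Unif}[-\lambda,\lambda]^m$ be independent of $\bA$, with $\lambda\ge C$. Then, with probability at least $1-q(m/\lambda)$,
\[
\D(\bA,\btau)\le C\,\Psi(m/\lambda).
\]
The constants in \textup{(ii)}, including the one in $q$, depend only on $L$.
\end{theorem}

For independent uniform dither, Assumption~\ref{as:1} holds with $\rho=\max_i\E\|\ba_i\|_2/(\lambda\sqrt n)$. Together with \eqref{eq:simple}, this gives the following.

\begin{corollary}\label{cor:1}
In the setting of Theorem~\ref{thm:1}\textup{(ii)}, let $m\le\lambda n$. With probability at least $1-2q(m/\lambda)$,
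\[
\D(\bA,\btau)\asymp1\wedge\Big(\frac{\lambda k\log(en/k)}{m}\Big)^{1/3}.
\]
The lower bound also holds for every deterministic $\bA$ whose rows have norm at most $\sqrt n$.
\end{corollary}

\begin{rem}\label{rem:compare}
The hypotheses of \cite[Theorem 1]{CMY} imply $\E[\|\ba_i\|_2^2\mid\tau_i]\le4L^2n$ and $\PP(|\tau_i|\le t)\le2\rho_\tau t$. By Markov's inequality, the probability in Assumption~\ref{as:1} is then at most $\E[1\wedge(4L^2t^2/\tau_i^2)]\le8\rho_\tau Lt$. Thus Theorem~\ref{thm:1}\textup{(i)} applies with $\rho=8\rho_\tau L$. Every radius $r$ allowed in that theorem satisfies $r\le1$ and $r\rho m\lesssim k/r^2\le n$, hence $r\lesssim\psi(\rho m)$. So our bound contains theirs up to constants.
\end{rem}

\subsection{One-Bit Compressed Sensing}
Without dithering, the last column takes the place of $\btau$. Let $\ba_{i,\setminus n}$ consist of the first $n-1$ entries of $\ba_i$.

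\begin{assumption}\label{as:2}
The rows of $\bA$ are independent, and there is $\rho>0$ such that
$\PP(|a_{in}|\le t\|\ba_{i,\setminus n}\|_2/\sqrt n)\le\rho t$ for all $i\in[m]$ and $t>0$.
\end{assumption}

As in Remark~\ref{rem:compare}, this is implied by \cite[Assumption 3]{CMY}.

\begin{theorem}[Sharp bounds for 1bCS]\label{thm:2}
\textup{(i)} Under Assumption~\ref{as:2}, $\D^*(\bA)\ge c\,\psi(\rho m)$ with probability at least $1-q(\rho m)$.

\textup{(ii)} If $\bA$ has i.i.d.\ $N(0,1)$ entries, then $\D^*(\bA)\le C\,\Psi(m)$ with probability at least $1-q(m)$.
\end{theorem}

Gaussian matrices satisfy Assumption~\ref{as:2} with $\rho=1$, which yields \eqref{eq:sharp}.

\begin{corollary}\label{cor:2}
If $\bA$ has i.i.d.\ $N(0,1)$ entries and $m\le n$, then with probability at least $1-2q(m)$,
\[
\D^*(\bA)\asymp1\wedge\Big(\frac{k\log(en/k)}{m}\Big)^{1/3}.
\]
\end{corollary}

\subsection{Arbitrary Designs}
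We now let the matrix be chosen freely, though still before any bit is observed.

\begin{theorem}[The optimal exponent is $1/2$]\label{thm:3}
\textup{(i)} There is a matrix $\bA\in\R^{m\times n}$ with
\[
\D^*(\bA)\le C\log^4(2m)\sqrt{k\log(2n)/m}.
\]
\textup{(ii)} For each $\lambda>0$ there is a deterministic $\bA\in\R^{m\times n}$ such that, with probability at least $1-\frac1{4m}$ over $\btau\sim{\rm Unif}[-\lambda,\lambda]^m$,
\[
\D(\bA,\btau)\le C\log^{9/2}(2m)\sqrt{k\log(2n)/m}.
\]
\textup{(iii)} If $m\le cn$, then for all $\bA$ and $\btau$, both $\D^*(\bA)$ and $\D(\bA,\btau)$ are at least
$c\big(1\wedge\sqrt{k\log(en/m)/m}\big)$.
\end{theorem}

\begin{rem}
Parts \textup{(i)} and \textup{(ii)} rule out a lower bound $\widetilde\Omega((k/m)^{1/3})$ for arbitrary designs. Part \textup{(ii)} is compatible with Corollary~\ref{cor:1} because its rows are not normalized. Part \textup{(iii)} is essentially the classical entropy bound for the $\ell_1$ ball \cite{Sch}, and is included to show that the exponent cannot be improved.
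\end{rem}

\section{Proofs}\label{sec:proofs}
The lower bounds in Section~\ref{sec:main} rest on the following deterministic lemma. Let $f(p)=p\log(e/p)$ with $f(0)=0$. This function increases from $0$ to $1$ on $[0,1]$.

\begin{lem}[Entropy lemma]\label{lem:entropy}
Let $\bZ\in\R^{m\times N}$ have rows $\bz_i$. Let $\bxi\in\R^m$, $r>0$, and let $1\le s\le N/8$ be an integer. Put $p_i=1\wedge\frac{r^2\|\bz_i\|_2^2}{N\xi_i^2}$, with $p_i=1$ if $\xi_i=0$. Suppose that
\[
S:=\sum_{i=1}^mf(p_i)<H_s:=\frac s2\log\frac N{4s}.
\]
Then the set $\mathcal U$ of vectors in $\{0,\pm r/\sqrt s\}^N$ with exactly $s$ nonzero entries contains $\bu,\bv$ with $\|\bu-\bv\|_2>r$ and $\sign(\bZ\bu+\bxi)=\sign(\bZ\bv+\bxi)$.
\end{lem}
\begin{proof}
Let $\bU$ be uniform on $\mathcal U$, so that $\E(\bz_i^\top\bU)^2=r^2\|\bz_i\|_2^2/N$. By Chebyshev's inequality, the bit $Y_i=\sign(\bz_i^\top\bU+\xi_i)$ differs from $\sign(\xi_i)$ with probability at most $p_i$. The binary entropy function is bounded by $f$, so $Y_i$ has Shannon entropy at most $f(p_i)$. Hence $(Y_1,\ldots,Y_m)$ has entropy at most $S$, and one of its values has probability at least $e^{-S}$.

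Fix $\bu\in\mathcal U$ producing this value. The support of $\bU$ contains a given $j$-element set with probability at most $(s/N)^j$. It therefore meets the support of $\bu$ in at least $s/2$ places with probability at most $2^s(s/N)^{s/2}=e^{-H_s}<e^{-S}$. So some $\bv\in\mathcal U$ produces the same bits as $\bu$ and shares fewer than $s/2$ support elements with it. The two supports differ in more than $s$ places, whence $\|\bu-\bv\|_2>r$.
\end{proof}

We record three further tools. The first is Chernoff's bound: if $X\sim{\rm Bin}(N,p)$, then $\PP(X>2Np)\le e^{-Np/3}$ and $\PP(X<Np/2)\le e^{-Np/8}$.

The second is the function
\[
\HH(s)=s\log(en/s)\quad(0<s\le n),\qquad\HH(s)=n\log(es/n)\quad(s\ge n).
\]
It is increasing and $\HH(s)/s$ is decreasing, so $\HH(Cs)\le C\HH(s)$ for $C\ge1$. The next lemma is a calculation, given in Appendix~\ref{app}.

\begin{lem}\label{lem:rate}
Write $\psi=\psi(\mu)$ and $\Psi=\Psi(\mu)$. Then $\HH(n\wedge(k/\psi^2))\ge\mu\psi/3$. If $\psi<1$, then also $\HH(k/\Psi^2)\le24\mu\Psi$.
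\end{lem}

The third is Maurey's method \cite{Pi}. For an integer $b\ge1$, let $\mathcal M_b$ be the set of sums $\frac{\sqrt k}b\sum_{i=1}^b\bv_i$ with $\bv_i\in\{\bm0,\pm\be_1,\ldots,\pm\be_n\}$. Then $|\mathcal M_b|\le\binom{2n+b}b\le(2n+1)^b\wedge e^{C\HH(b)}$. Given $\bz\in\K$, draw the $\bv_i$ independently, equal to $\sign(z_j)\be_j$ with probability $|z_j|/\sqrt k$ and to $\bm0$ otherwise. The resulting \emph{Maurey sample} $\bV\in\mathcal M_b$ satisfies
\begin{equation}\label{eq:maurey}
\E\bV=\bz,\qquad\E\|\bV-\bz\|_2^2\le k/b.
\end{equation}

\subsection{Technical Overview}
The following outline is informal and is not used in the proofs.
\begin{enumerate}
\item (Theorems~\ref{thm:1} and~\ref{thm:2}) A flat $s$-sparse vector of norm $r$ lies in $\K$ when $s\le k/r^2$, and there are $e^{c\HH(s)}$ well-separated such vectors. The bits of a random one have entropy $O(\rho rm)$, because hyperplanes far from the origin contribute little. Balancing $\HH(k/r^2)$ against $\rho rm$ gives the lower bound. For the upper bound, we control the error of a net only on the rows that separate the two net points. This avoids a union bound over sets of rows, and the logarithm it would cost.
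\item (Theorem~\ref{thm:3}) Take $k\asymp1$, and suppose we want each coordinate to accuracy $\gamma$. Split $[n]$ by a random binary tree with $1/\gamma$ leaves. At a level with $w$ nodes, the sum of $\bx$ over a typical node is $O(1/w)$. So $O(1/(w\gamma))$ parallel hyperplanes locate it within $\gamma$, and the whole tree costs $\widetilde O(1/\gamma)$ bits. A large coordinate pushes the nodes containing it out of range. However, its leaf equals the root minus the \emph{siblings} along its path, and the siblings are typically in range. Among $\widetilde O(1/\gamma)$ trees, every signal and coordinate has such a tree. The total cost is $\widetilde O(\gamma^{-2})$. For Euclidean error we bound the $t$-th largest coordinate error separately for each dyadic $t$.
\end{enumerate}

\subsection{Proofs of Theorems \ref{thm:1}(i), \ref{thm:2}(i), \ref{thm:3}(iii)}\label{sec:lower}
Let $N=n-1$ and let $\bZ$ consist of the first $N$ columns of $\bA$. Let $\bxi=\btau$ in D1bCS, and let $\bxi$ be the last column of $\bA$ in 1bCS. Write $\D$ for the diameter in either model. Suppose that $\bu,\bv\in\R^{n-1}$ satisfy
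\begin{equation}\label{eq:embed}
\|\bu\|_2=\|\bv\|_2\le1,\qquad\|\bu\|_1\vee\|\bv\|_1\le\sqrt k/4,\qquad\sign(\bZ\bu+\bxi)=\sign(\bZ\bv+\bxi).
\end{equation}
Then $\D\ge\|\bu-\bv\|_2/\sqrt2$. In D1bCS this follows by appending a zero. In 1bCS we apply the lifting $\bu\mapsto(\bu,1)/(1+\|\bu\|_2^2)^{1/2}$, which sends both points into $\Ks$ because $1+\sqrt k/4\le\sqrt k$. By Lemma~\ref{lem:entropy}, therefore,
\begin{equation}\label{eq:crit}
s\le N/8,\quad r\le\tfrac14\big(1\wedge\sqrt{k/s}\big),\quad S<H_s\quad\Longrightarrow\quad\D\ge r/\sqrt2.
\end{equation}
Note that $H_s\ge c\HH(s)$ for $s\le N/8$, and that $\lceil n/32\rceil\le N/8$ since $n\ge16$.

\begin{proof}[Proof of Theorems~\ref{thm:1}(i) and~\ref{thm:2}(i)]
Set $\mu=\rho m$, $\psi=\psi(\mu)$, $s_0=n\wedge(k/\psi^2)$ and $s=\lceil s_0/32\rceil$. Then $s_0\ge k$ and $s\le s_0\wedge(N/8)$. By Lemma~\ref{lem:rate},
\[
H_s\gtrsim\HH(s_0)\gtrsim k\log(en/k)+\mu\psi.
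\]
Take $r=c_1\psi$, with $c_1\le1/4$ so small that $16\mu r\le H_s/20$. The first two conditions in \eqref{eq:crit} hold.

Since $\sqrt{n/N}\le2$, either assumption gives $\PP(p_i>v)\le2\rho r/\sqrt v$ for $0<v<1$. Hence
\[
\E f(p_i)=\int_0^1\log(1/v)\,\PP(p_i>v)\,dv\le8\rho r.
\]
Independence and the bound $e^x\le1+2x$ on $[0,1]$ give $\E e^S\le e^{16\mu r}\le e^{H_s/20}$. By Markov's inequality for $e^S-1$ and convexity,
\[
\PP(S\ge H_s)\le\frac{e^{H_s/20}-1}{e^{H_s}-1}\le\frac{e^{H_s/2}-1}{10(e^{H_s}-1)}\le\frac{e^{-H_s/2}}{10}\le q(\mu).
\]
Now apply \eqref{eq:crit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}(iii)]
We always have $S\le m$. Take $s=\lceil C_1m/\log(en/m)\rceil$. If $m/n$ is small enough in terms of $C_1$, then $s\le\lceil n/32\rceil$ and $\log(en/s)\ge\frac12\log(en/m)$. Thus $H_s\ge cC_1m/2>m$ for large $C_1$. Apply \eqref{eq:crit} with $r=\frac14(1\wedge\sqrt{k/s})$.
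\end{proof}

\subsection{Proofs of Theorems \ref{thm:1}(ii), \ref{thm:2}(ii)}
\begin{proof}
We treat both models together, setting $\lambda=1$ and $\btau=\bm0$ in 1bCS. Let $\mathcal X$ be the signal set, $\mu=m/\lambda$ and $\epsilon=C_0\Psi(\mu)$. The constant $C_0\ge2$ is chosen last, and no other constant depends on it. We may assume $\epsilon<2$, so that $\psi(\mu)<1$.

\emph{Step 1: separation with a margin.} Fix $\bu,\bv\in\mathcal X$ with $\|\bu-\bv\|_2\ge\epsilon/2$, and let $\bff=(\bu-\bv)/\|\bu-\bv\|_2$. In D1bCS let $\be=(\bu+\bv)/2$. In 1bCS let $\be$ be a unit vector orthogonal to $\bff$ such that $(\bu+\bv)/2\in[0,1]\be$. Define
\[
E_i=\{|\ba_i^\top\be+\tau_i|\le\epsilon/16,\ |\ba_i^\top\bff|\ge1/2\},\qquad I(\bu,\bv)=\{i:E_i\text{ occurs}\}.
\]
On $E_i$, the numbers $\ba_i^\top\bu+\tau_i$ and $\ba_i^\top\bv+\tau_i$ have opposite signs and modulus at least $\epsilon/16$. We claim that
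\begin{equation}\label{eq:sep}
\PP(E_i)\ge c_2\epsilon/\lambda,\qquad\E\big[1_{E_i}e^{|\ba_i^\top\bz|}\big]\le C_2\epsilon/\lambda\quad\text{for all }\bz\in\mathbb B_2^n.
\end{equation}
In 1bCS both bounds follow from $\PP(|\ba_i^\top\be|\le\epsilon/16)\asymp\epsilon$, since $\ba_i^\top\be$ is independent of the projection of $\ba_i$ onto $\be^\perp$. In D1bCS we have $\PP(E_i\mid\ba_i)\le\epsilon/(16\lambda)$, which gives the second bound. Equality holds when $|\ba_i^\top\bff|\ge1/2$ and $|\ba_i^\top\be|\le\lambda-1$. The first of these events has probability at least some $c=c(L)$ by the Paley--Zygmund inequality. The second fails with probability at most $c/2$ for large $\lambda$. This proves \eqref{eq:sep}.

\emph{Step 2: nets.} Let $\eta=c_3\epsilon$ with $c_3\le1/4$, and let $b=\lceil4k/\eta^2\rceil\ge k$. By \eqref{eq:maurey}, balls of radius $\eta/2$ centered in $\mathcal M_b$ cover $\mathcal X$. So $\mathcal X$ has an $\eta$-net $\mathcal N\subset\mathcal X$ with $|\mathcal N|\le e^{C\HH(b)}$. The difference $\bh$ between a signal and its net point satisfies $\|\bh\|_2\le\eta$ and $\|\bh\|_1\le2\sqrt k\le\eta\sqrt b$.

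The set $\sqrt b\,\mathbb B_1^n\cap\mathbb B_2^n$ lies in twice the convex hull of the $(b\wedge n)$-sparse vectors of $\mathbb B_2^n$ \cite[Lemma 3.1]{PV13}. Also, a Euclidean unit ball lies in twice the convex hull of any finite $1/2$-net of it. Hence every such $\bh$ lies in $4\eta\,{\rm conv}(\mathcal V)$, for a fixed set $\mathcal V\subset\mathbb B_2^n$ with $|\mathcal V|\le\binom n{b\wedge n}5^{b\wedge n}\le e^{C\HH(b)}$.

\emph{Step 3: union bound.} By \eqref{eq:sep}, $\E\exp(\sum_{i\in I(\bu,\bv)}|\ba_i^\top\bz|)\le e^{C_2\epsilon\mu}$. The bounds of Chernoff and Markov then show that, outside an event of probability $2e^{C\HH(b)-c\epsilon\mu}$,
\begin{equation}\label{eq:union}
|I(\bu,\bv)|\ge c_2\epsilon\mu/2,\qquad\sum_{i\in I(\bu,\bv)}|\ba_i^\top\bz|\le(C_2+1)\epsilon\mu
\end{equation}
for all $\bz\in\mathcal V$ and all $\bu,\bv\in\mathcal N$ at distance at least $\epsilon/2$. Lemma~\ref{lem:rate} gives
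\[
1\le\HH(k)\le\HH(b)\le C\HH(k/\Psi^2)\le C'\epsilon\mu/C_0.
\]
So the failure probability is at most $q(\mu)$ when $C_0$ is large.

Assume \eqref{eq:union}, and suppose that $\bx,\bx'\in\mathcal X$ have the same bits and $\|\bx-\bx'\|_2>\epsilon$. Their net points $\bu,\bv$ are at distance at least $\epsilon/2$. For each $i\in I(\bu,\bv)$, one of $\bx,\bx'$ has a different $i$-th bit from its net point. Thus $|\ba_i^\top(\bx-\bu)|+|\ba_i^\top(\bx'-\bv)|\ge\epsilon/16$. Summing over $i$ and using convexity in $\bz$,
\[
\frac\epsilon{16}\cdot\frac{c_2\epsilon\mu}2\le8\eta(C_2+1)\epsilon\mu.
\]
This is false if $c_3$ was chosen smaller than $c_2/(256(C_2+1))$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}(i), (ii)}
We first construct linear functionals $\bphi_\alpha$ that need to be read only within a range $R_\alpha$ and at a resolution $\Delta_\alpha$. Reading one costs about $R_\alpha/\Delta_\alpha$ bits. In 1bCS the thresholds will be multiples of one of $M$ reference measurements, indicated by a label $\chi_\alpha$. A few references may be unusable for a given signal, so the lemma allows some labels to be discarded. Fix $M=\lceil C_*k\log(2n)\rceil$, where $C_*$ is a universal constant large enough for \eqref{eq:G} below.

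\begin{lem}[Hash tree lemma]\label{lem:tree}
Let $s\ge k$ be a power of two, $\ell=\log_2(2s)$ and $\gamma=\sqrt{k/s}$. There is a finite family of vectors $\bphi_\alpha\in\{0,\pm1\}^n$, numbers $0<\Delta_\alpha\le R_\alpha$ and labels $\chi_\alpha\in[M]$ such that
\begin{equation}\label{eq:cost}
\sum_\alpha R_\alpha/\Delta_\alpha\le C\ell^4s\log(2n),\qquad\max_\alpha R_\alpha/\Delta_\alpha\le6\ell/\gamma,
\end{equation}
and the following holds. Let $\bx,\bx'\in\K$ and $F\subset[M]$ with $|F|\le M/20$. If
\begin{equation}\label{eq:read}
|\bphi_\alpha^\top(\bx-\bx')|\le\Delta_\alpha\quad\text{whenever}\quad\chi_\alpha\notin F\ \text{ and }\ |\bphi_\alpha^\top\bx|\le R_\alpha,
\end{equation}
then $\|\bx-\bx'\|_2\le C\ell^2\gamma$.
\end{lem}
\begin{proof}
Put $\delta=1/(7200\ell)$, $\Gamma=2\delta^{-3/2}$ and
\[
\nu(w)=\frac{\sqrt k}w\wedge\frac1{\sqrt w}=\sqrt{\frac k{w(w\vee k)}}.
\]
Let $h_1^*\ge h_2^*\ge\cdots$ be the sorted moduli of the entries of $\bh=\bx-\bx'$. For each $t\in\{1,2,4,\ldots\}$ with $t\le s\wedge n$, we build a family with $\sum R_\alpha/\Delta_\alpha\le C\ell^3s\log(2n)$ and $\max R_\alpha/\Delta_\alpha\le6\ell/\gamma$, for which \eqref{eq:read} implies
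\begin{equation}\label{eq:scale}
h_t^*\le3\Gamma\gamma/\sqrt t.
\end{equation}
The union of these at most $\ell$ families proves the lemma, because
\[
\|\bh\|_2^2\le\sum_tt(h_t^*)^2+\|\bh\|_1^2/s\le9\ell\Gamma^2\gamma^2+4\gamma^2\le C\ell^4\gamma^2.
\]

\emph{Step 1: construction.} Fix $t$, and put $w_l=2^lt$ and $\nu_l=\nu(w_l)$. Let $J\ge0$ be the least integer with $\nu_J\le\gamma/\sqrt t$. Since $\nu(s)=\gamma/\sqrt s$, we have $w_J\le s$ and $J+1\le\ell$. Since $\nu_0\ge\gamma/\sqrt t$ and $\nu_{l-1}\le2\nu_l$, we have $\nu_J\ge\gamma/(2\sqrt t)$. With $b=w_J\vee k$, it follows that
\begin{equation}\label{eq:b}
bw_J=k/\nu_J^2\le4st,\qquad\sqrt k/b\le\nu_l\quad(0\le l\le J).
\end{equation}

Take $d=\lceil C_1\ell b\log(2n)/t\rceil$ independent random trees, defined as follows. In tree $a\in[d]$, each $j\in[n]$ receives a uniform sign $\sigma_a(j)$ and a uniform position $\pi_a(j)\in[0,1)$. At level $l\in\{0,\ldots,J\}$, cut $[0,1)$ into $20w_l$ equal intervals. Each level-$0$ interval receives a uniform label in $[M]$, which its subintervals inherit. All these choices are independent. The \emph{bucket} $B$ of an interval is the set of coordinates positioned in it. Each level-$l$ interval contributes to the family its label and
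\[
\bphi_B=\sum_{j\in B}\sigma_a(j)\be_j,\qquad R=3\Gamma\nu_l,\qquad\Delta=\Gamma\nu_J/\ell.
\]
Since $w\nu(w)$ is nondecreasing and $t\le b$, \eqref{eq:b} gives
\[
\sum R/\Delta=60d\ell\sum_{l=0}^J\frac{w_l\nu_l}{\nu_J}\le60d\ell^2w_J\le C\ell^3s\log(2n).
\]
Also $R/\Delta\le3\ell\nu_0/\nu_J\le6\ell/\gamma$.

\emph{Step 2: properties of the trees.} Let $T\subset[n]$ with $|T|=t$, and consider the $td$ pairs $(a,j)\in[d]\times T$. For such a pair, let $B_0\supset\cdots\supset B_J$ be the buckets of tree $a$ containing $j$. Call the pair \emph{isolated} if $B_0\cap T=\{j\}$, and define its noise at level $l$ by
\[
W_l(\bz)=\sum_{i\in B_l\setminus T}\sigma_a(i)z_i.
\]
We claim that some realization of the trees has the following properties for every $T$.
\begin{enumerate}
\item[(a)] At most $td/5$ pairs are not isolated.
\item[(b)] For each $F\subset[M]$ with $|F|\le M/20$, at most $td/10$ isolated pairs have the label of $B_0$ in $F$.
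\item[(c)] For each $l\le J$ and each $\bv\in\mathcal M_b$ with $\|\bv\|_2^2\le1/\delta$, at most $4\delta td$ isolated pairs have $|W_l(\bv)|>\Gamma\nu_l/2$.
\end{enumerate}
Fix $T,F,l,\bv$. Reveal the positions of the elements of $T$ one at a time. The number of pairs landing in a level-$0$ interval already occupied by $T$ is stochastically dominated by ${\rm Bin}(td,1/20)$. At most twice this many pairs are not isolated, so (a) fails with probability at most $e^{-td/60}$. Given all positions, the isolated pairs have independent uniform labels, so the same bound applies to (b).

For (c), first reveal the positions outside $T$. Call a level-$l$ interval \emph{heavy} if its bucket satisfies $\|\bv_{B\setminus T}\|_2>\nu_l/\delta$. Because $\|\bv\|_1\le\sqrt k$ and $\|\bv\|_2^2\le1/\delta$, the number of heavy intervals in a tree is at most
\[
(\delta\sqrt k/\nu_l)\wedge(\delta/\nu_l^2)\le\delta w_l.
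\]
Next reveal the positions of $T$. The number of pairs in heavy intervals is dominated by ${\rm Bin}(td,\delta)$. Finally reveal the signs. Distinct isolated pairs use disjoint sets of signs. By Chebyshev's inequality, an isolated pair whose interval is not heavy has $|W_l(\bv)|>\delta^{-3/2}\nu_l=\Gamma\nu_l/2$ with probability at most $\delta$. The number of such pairs is again dominated by ${\rm Bin}(td,\delta)$. So (c) fails with probability at most $2e^{-\delta td/3}$.

The total failure probability is at most
\[
n^t\Big[(1+2^M)e^{-td/60}+2(J+1)(2n+1)^be^{-\delta td/3}\Big].
\]
Since $t$, $k$ and $J+1$ are all at most $b$, this is less than $1$ for large $C_1$. Fix a realization satisfying (a)--(c).

\emph{Step 3: passing to all signals.} We deduce the following, again for every $T$.
\begin{enumerate}
\item[(d)] For each $l\le J$ and each $\bz\in\K$, at most $td/(20\ell)$ isolated pairs have $|W_l(\bz)|>\Gamma\nu_l$.
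\end{enumerate}
Let $\beta td$ be the number of such pairs, and let $\bV\in\mathcal M_b$ be a Maurey sample of $\bz$. For one such pair, $X=W_l(\bV)$ is a sum of $b$ independent terms, each of modulus at most $\sqrt k/b\le\nu_l$. Its mean $\bar X=W_l(\bz)$ has modulus greater than $2\nu_l$, so the centered terms are bounded by $|\bar X|$. Therefore
\[
\E(X-\bar X)^4\le3({\rm Var}X)^2+\bar X^2\,{\rm Var}X\le3(\E X^2)^2,
\]
and $\E X^4\le8\bar X^4+8\E(X-\bar X)^4\le32(\E X^2)^2$. The Paley--Zygmund inequality gives
\[
\PP(|X|>\Gamma\nu_l/2)\ge\PP\big(X^2\ge\tfrac14\E X^2\big)\ge\frac9{16\cdot32}\ge\frac1{60}.
\]
On the other hand, $\E\|\bV\|_2^2\le1+k/b\le2$, so (c) applies to $\bV$ with probability at least $1-2\delta$. Now bound the expected number of isolated pairs with $|W_l(\bV)|>\Gamma\nu_l/2$ from both sides. This gives $\beta/60\le4\delta+2\delta$, that is, $\beta\le1/(20\ell)$.

\emph{Step 4: telescoping.} Assume \eqref{eq:read}, and let $T$ index the $t$ largest entries of $\bh$ in modulus. Since $\bx\in\K$, at most $t/4$ coordinates satisfy $|x_j|>4\nu_0$. Discard the pairs with such a $j$, and the exceptional pairs in (a) and (b). Also discard the exceptional pairs in (d), for $\bx$ at every level and for $\bx'$ at level $J$. The discarded fraction is at most
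\[
\frac14+\frac15+\frac1{10}+\frac{J+2}{20\ell}<1.
\]
Let $(a,j)$ be a remaining pair. For $1\le l\le J$, the sibling $B_l'=B_{l-1}\setminus B_l$ is a level-$l$ bucket with the same label as $B_0$. This label is not in $F$. By isolation,
\[
|\bphi_{B_0}^\top\bx|\le|x_j|+|W_0(\bx)|\le3\Gamma\nu_0,\qquad
|\bphi_{B_l'}^\top\bx|=|W_{l-1}(\bx)-W_l(\bx)|\le3\Gamma\nu_l.
\]
Thus \eqref{eq:read} applies to these $J+1$ functionals. The identity
\[
\sigma_a(j)h_j=\bphi_{B_0}^\top\bh-\sum_{l=1}^J\bphi_{B_l'}^\top\bh-W_J(\bx)+W_J(\bx')
\]
gives $h_t^*\le|h_j|\le(J+1)\Gamma\nu_J/\ell+2\Gamma\nu_J\le3\Gamma\gamma/\sqrt t$, which is \eqref{eq:scale}.
\end{proof}

It remains to turn the functionals into one-bit measurements. We begin with the dithered model. In both proofs, unused rows are set to zero.

\begin{proof}[Proof of Theorem~\ref{thm:3}(ii)]
Let $s$ be the largest power of two with $C_4s\log(2n)\log^5(2m)\le m$, where $C_4$ is large. If there is no such $s\ge k$, the claim follows from $\D\le2$. Otherwise apply Lemma~\ref{lem:tree}, noting that $\ell\le\log_2(2m)$.

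Put $Q_\alpha=\lceil8R_\alpha/\Delta_\alpha\rceil$, and include $Q_\alpha\lceil2\log(2m)\rceil$ copies of the row $\lambda\bphi_\alpha/(2R_\alpha)$. By \eqref{eq:cost} this uses at most $m$ rows. These copies compare $\bphi_\alpha^\top\bx$ with independent thresholds that are uniform on $[-2R_\alpha,2R_\alpha]$. Cut this interval into $Q_\alpha$ equal pieces, each of length at most $\Delta_\alpha/2$. The interior of a piece contains no threshold with probability at most $(2m)^{-2}$, and there are at most $m$ pieces over all $\alpha$. So with probability at least $1-\frac1{4m}$, every piece has a threshold in its interior.

On this event, suppose that $|\bphi_\alpha^\top\bx|\le R_\alpha$ and $|\bphi_\alpha^\top(\bx-\bx')|>\Delta_\alpha$. Then a whole piece lies between $\bphi_\alpha^\top\bx$ and $\bphi_\alpha^\top\bx'$, so the bits of $\bx$ and $\bx'$ differ. Signals with equal bits therefore satisfy \eqref{eq:read} with $F=\emptyset$. Hence $\D\le C\ell^2\sqrt{k/s}$, and the choice of $s$ gives the claim.
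\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}(i)]
\emph{Step 1: references.} There is a matrix $\bG\in\R^{M\times n}$, with rows $\bg_\chi$, such that for all $\bx\in\Ks$,
\begin{equation}\label{eq:G}
\|\bG\bx\|_2\le6\sqrt M,\qquad\big|\{\chi:|\bg_\chi^\top\bx|<1/600\}\big|\le M/60.
\end{equation}
To see this, let $\bG$ be standard Gaussian and put $\omega=\E\sup_{\bx\in\Ks}\bg_1^\top\bx\le\sqrt{2k\log(2n)}$. Let $\varphi(v)=1\wedge(2-600|v|)_+$, which is $600$-Lipschitz. Chevet's inequality, and the symmetrization and contraction inequalities \cite{LT}, give respectively
\[
\E\sup_{\bx\in\Ks}\|\bG\bx\|_2\le\sqrt M+\omega,\qquad
\E\sup_{\bx\in\Ks}\frac1M\sum_\chi\varphi(\bg_\chi^\top\bx)\le\frac1{300}+\frac{C\omega}{\sqrt M}.
\]
For large $C_*$ the right-hand sides are at most $2\sqrt M$ and $1/200$. By Markov's inequality, \eqref{eq:G} fails with probability at most $1/3+3/10<1$.

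\emph{Step 2: the matrix.} Let $s$ be the largest power of two with $C_4s\log(2n)\log^4(2m)\le m$. As before, we may assume $s\ge k$ and apply Lemma~\ref{lem:tree}. Put
\[
\beta_\alpha=\Delta_\alpha/100,\qquad Q_\alpha=\lceil600R_\alpha/\beta_\alpha\rceil+1,\qquad\eta=1/\max_\alpha Q_\alpha\gtrsim\gamma/\ell.
\]
Apply Theorem~\ref{thm:2}(ii) with both $n$ and $k$ replaced by $M$. The signal set is then $\mathbb S^{M-1}$, and $\Psi(m_0)\lesssim\sqrt{M/m_0}$ for $m_0\ge M$. We obtain $\bP\in\R^{m_0\times M}$, with
\[
m_0\le CM/\eta^2\le C'\ell^2s\log(2n),
\]
such that unit vectors with the same signs under $\bP$ are within distance $\eta$. Let $\bA$ consist of the rows of $\bP\bG$ and the rows
\[
\bphi_\alpha-i\beta_\alpha\bg_{\chi_\alpha}\qquad\text{for all }\alpha\text{ and all integers }|i|\le Q_\alpha.
\]
By \eqref{eq:cost}, there are at most $m$ rows when $C_4$ is large.

\emph{Step 3: the diameter.} Let $\bx,\bx'\in\Ks$ have the same bits. By \eqref{eq:G}, $\bG\bx$ and $\bG\bx'$ are nonzero. After swapping the signals if necessary, $\kappa=\|\bG\bx\|_2/\|\bG\bx'\|_2\le1$. Then $\bx''=\kappa\bx'$ lies in $\K$ and has the same bits as $\bx$. The rows of $\bP\bG$ give
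\[
\|\bG(\bx-\bx'')\|_2\le\eta\|\bG\bx\|_2\le6\eta\sqrt M.
\]
Let $F$ be the set of labels $\chi$ that violate at least one of
\[
|\bg_\chi^\top\bx|\ge1/600,\qquad|\bg_\chi^\top\bx|\le50,\qquad|\bg_\chi^\top(\bx-\bx'')|\le50\eta.
\]
Since $36/2500<1/60$, each condition excludes at most $M/60$ labels. Thus $|F|\le M/20$.

Suppose that $\chi_\alpha\notin F$ and $|\bphi_\alpha^\top\bx|\le R_\alpha$, and write $\bg=\bg_{\chi_\alpha}$. The grid $\{i\beta_\alpha\bg^\top\bx:|i|\le Q_\alpha\}$ extends beyond $\pm R_\alpha$. So there are adjacent integers $i,i'\in[-Q_\alpha,Q_\alpha]$ with
\[
i\beta_\alpha\bg^\top\bx\le\bphi_\alpha^\top\bx<i'\beta_\alpha\bg^\top\bx.
\]
Equality of the bits gives the same two inequalities for $\bx''$. Subtracting,
\[
|\bphi_\alpha^\top(\bx-\bx'')|\le\beta_\alpha|\bg^\top\bx|+Q_\alpha\beta_\alpha|\bg^\top(\bx-\bx'')|\le100\beta_\alpha=\Delta_\alpha.
\]
Lemma~\ref{lem:tree} now gives $\|\bx-\bx''\|_2\le C\ell^2\gamma$. Finally, $\|\bx'-\bx''\|_2=1-\kappa\le\|\bx-\bx''\|_2$. Hence $\|\bx-\bx'\|_2\le2C\ell^2\sqrt{k/s}$, and the choice of $s$ gives the claim.
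\end{proof}

\section{Extension to the Non-Sparse Regime}\label{sec:ext}
The bounds in Theorems~\ref{thm:1} and~\ref{thm:2} match when $\theta\ge1$. When $\theta<1$, we have $\psi(\mu)=n/\mu$, and they differ by a factor of order $\log(e/\theta)$. A second moment argument shows that for Gaussian matrices the upper bound is the correct one.

\begin{theorem}\label{thm:4}
Let $\bA$ have i.i.d.\ $N(0,1)$ entries. Put $\mu=m$ in 1bCS, and $\mu=m/\lambda$ in D1bCS with independent $\btau\sim{\rm Unif}[-\lambda,\lambda]^m$. If $\theta=n^3/(k\mu^2)<1$, then with probability at least $0.9$ the largest cell diameter is at least $c(n/\mu)\log(e/\theta)$.
\end{theorem}
\begin{proof}
Let $\bxi$ be as in Section~\ref{sec:lower}, and set $\lambda=1$ in 1bCS. Each $\xi_i$ has density at most $1/\lambda$. In this proof let $N=n-2$, let $\bz_i$ consist of the first $N$ entries of $\ba_i$, and let $\zeta_i=a_{i,n-1}$. For a small constant $c_1$, put
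\[
\kappa=\theta^{-1/2}>1,\qquad R=\tfrac18\sqrt{k/n},\qquad\epsilon=c_1(n/\mu)\log(e\kappa).
\]
Then $\epsilon/R=8c_1\log(e\kappa)/\kappa\le\frac18\kappa^{-1/2}$. Define the symmetric sets
\[
J_i=\{x\in\R:\big|R|x|-|\xi_i|\big|\le\epsilon|\zeta_i|\}.
\]
It suffices to find $\bv\in\mathbb S^{N-1}$ with $\bz_i^\top\bv\notin J_i$ for all $i$. Indeed, then $|R\bz_i^\top\bv+\xi_i|>\epsilon|\zeta_i|$, so the points $(R\bv,\epsilon)$ and $(R\bv,-\epsilon)$ satisfy \eqref{eq:embed}.

Let $p_i$ be the standard Gaussian measure of $J_i$. The density bound gives $\E[p_i\mid\zeta_i]\le4\epsilon|\zeta_i|/\lambda$. The set $J_i$ has length at most $4\epsilon|\zeta_i|/R\le|\zeta_i|/2$. Comparing with the centered interval of that length gives $1-p_i\ge ce^{-\zeta_i^2/16}$. By Markov's inequality, with probability at least $0.95$,
\begin{equation}\label{eq:Q}
\sum_i\frac{p_i(1+|\zeta_i|)}{(1-p_i)^2}\le C\epsilon\mu=Cc_1n\log(e\kappa).
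\end{equation}
Condition on values of $(\xi_i,\zeta_i)_{i\le m}$ satisfying \eqref{eq:Q}.

Let $Y$ be the normalized surface measure of the set of suitable $\bv$. Then $\E Y=\prod_i(1-p_i)>0$, and
\[
\frac{\E Y^2}{(\E Y)^2}=\E_t\prod_i\Big(1+\frac{K_i(t)}{(1-p_i)^2}\Big).
\]
Here $t$ is the inner product of two independent uniform points of $\mathbb S^{N-1}$, and $K_i(t)={\rm Cov}(1_{J_i}(g),1_{J_i}(g'))$ for standard Gaussians $g,g'$ with correlation $t$. Put $y=1/(1-t^2)$. The conditional density of $g'$ given $g$ is at most $\sqrt y$, so
\[
K_i(t)\le p_i(1+|\zeta_i|)\big(1\wedge\sqrt{y/\kappa}\big).
\]
Since $J_i$ is symmetric, the Hermite expansion shows that $K_i$ is a power series in $t^2$ with nonnegative coefficients and no constant term. Thus $0\le K_i(t)\le4t^2K_i(1/2)$ for $|t|\le1/2$. Combining the two bounds,
\[
K_i(t)\le Cp_i(1+|\zeta_i|)\,t^2\big(1\wedge\sqrt{y/\kappa}\big)\qquad\text{for all }|t|<1.
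\]
Considering $\kappa\le y$ and $\kappa>y$ separately gives $\log(e\kappa)(1\wedge\sqrt{y/\kappa})\le2\log(ey)$. Also $t^2\log(ey)\le2\log y$. By \eqref{eq:Q}, the product above is therefore at most $y^{C_5c_1N}$, where $C_5$ does not depend on $c_1$.

The density of $t$ is proportional to $(1-t^2)^{(N-3)/2}$. In terms of the beta function,
\[
\E y^{N/4}={\rm B}\big(\tfrac12,\tfrac{N-2}4\big)\big/{\rm B}\big(\tfrac12,\tfrac{N-1}2\big)\le C.
\]
For small $c_1$, Jensen's inequality gives $\E Y^2/(\E Y)^2\le C^{4C_5c_1}\le1.05$. Hence $Y>0$ with conditional probability at least $1/1.05$, and $0.95/1.05>0.9$.
\end{proof}

Combining Theorems~\ref{thm:2} and~\ref{thm:4} covers every $m$.

\medskip
\noindent\textbf{Takeaway.} {\it For a standard Gaussian $\bA$, with probability at least $0.8$,
\[
\D^*(\bA)\asymp
\begin{cases}
1\wedge\Big(\dfrac km\log\dfrac{en^3}{km^2}\Big)^{1/3},&km^2\le n^3,\\[3mm]
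\dfrac nm\log\dfrac{ekm^2}{n^3},&km^2>n^3.
\end{cases}
\]
Under uniform dither with $\lambda\ge C$, the same holds for $\D(\bA,\btau)$ with $m/\lambda$ in place of $m$.}

\section{Conclusion}\label{sec:conc}
We determined the uniform error of Gaussian one-bit sensing of $\ell_1$-sparse signals up to universal constants. In the sparse regime, the lower bound holds under a single small-ball assumption. We also showed that the best non-adaptive designs have error exponent $1/2$ rather than $1/3$.

Several questions remain. The bounds in Theorem~\ref{thm:3} differ by logarithmic factors, and we do not know the exact order. The matrices there are obtained by the probabilistic method, and an explicit construction would be of interest. Consistent decoding is a convex feasibility problem in D1bCS, but we have not given an efficient decoder for the 1bCS design. Finally, we leave open the best exponent over all designs for $\ell_q$ balls with $0<q<1$ and for the nuclear norm ball.

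\appendix
\section{Proof of Lemma \ref{lem:rate}}\label{app}
\begin{proof}
Put $\Lambda=\log(e+\theta)$, $\psi_1=(k\Lambda/\mu)^{1/3}\ge\psi$ and $s_1=k/\psi_1^2$. Then
\[
s_1\Lambda=\mu\psi_1,\qquad n/s_1=\theta^{1/3}\Lambda^{2/3},\qquad(n/\mu)^3=\psi_1^3\,\theta/\Lambda.
\]

For the first claim, if $k/\psi^2\ge n$, use $\HH(n)=n\ge\mu\psi$. Otherwise $s_1\le k/\psi^2<n$, and $\log(en/s_1)\ge1+\frac13\log(1\vee\theta)\ge\Lambda/3$. Hence $\HH(k/\psi^2)\ge\HH(s_1)\ge\mu\psi_1/3\ge\mu\psi/3$.

For the second claim, let $\psi<1$. If $\theta\ge1$, then $\Lambda\le2\theta$, so $\Psi\ge\psi\ge\psi_1/2$ and $1\le n/s_1\le2\theta$. Therefore
\[
\HH(k/\Psi^2)\le4\HH(s_1)\le4s_1\log(2e\theta)\le12s_1\Lambda\le24\mu\Psi.
\]
If $\theta<1$, then $\psi=n/\mu$ and $k/\Psi^2\le n/\theta$. So $\HH(k/\Psi^2)\le n\log(e/\theta)\le2\mu\Psi$.
\end{proof}
\end{document}
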